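\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\PP}{\boldsymbol{P}}

\begin{document}

\title[Algebraic dimension near half Inoue surfaces]{An elementary proof of the jumping of algebraic dimension at half Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujiki and Pontecorvo showed that the algebraic dimension is not upper semicontinuous in the Kuranishi family of a half Inoue surface with its cycle of rational curves. We give a short proof of their theorem by writing the family down. Each fiber is governed by a polynomial map of $\C^2$ whose differential at the origin interchanges the two axes. The square of this differential is a scalar, and the fiber is a blown-up half Inoue surface or a blown-up elliptic Hopf surface according as the scalar vanishes or not.
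\end{abstract}

\maketitle

\section{Statement of results}

The purpose of this note is to give an elementary proof of the following theorem of Fujiki and Pontecorvo \cite[Theorem 1.1]{fp}.

\begin{Theorem}\label{main}
Consider a half Inoue surface $S$ with $b_2(S)=m$, its twisted anti-canonical curve $C$, and the Kuranishi family $\{(S_t,C_t)\}_{t\in T}$ of the pair $(S,C)$, with base point $o$. The germ $T$ is smooth of dimension $m$ and has coordinates $t_1,\ldots,t_m$ centered at $o$ with the following property. Let $A$ be the normal crossing divisor with components $A_i=\{t_i=0\}$. Then $S_t$ is a blown-up half Inoue surface for $t\in A-\{o\}$, and a blown-up elliptic diagonal Hopf surface for $t\notin A$.
\end{Theorem}

The algebraic dimension $a$ is unchanged by blowing up. It is zero for half Inoue surfaces and one for elliptic Hopf surfaces, whence:

\begin{Corollary}
The function $t\mapsto a(S_t)$ equals $0$ on $A$ and $1$ on $T-A$. It is therefore not upper semicontinuous.
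\end{Corollary}

Section 2 recalls the description of half Inoue surfaces by contracting germs. In Section 3 we prove Theorem \ref{main} along with the next statement, which contains \cite[Proposition 1.3]{fp} and also identifies the Hopf surface.

\begin{Proposition}\label{prec}
The coordinates can be so chosen that the following hold.

{\rm 1)} If exactly $k\geq 1$ of the $t_i$ vanish, then $S_t$ is obtained by $m-k$ blowing-ups from a half Inoue surface with $b_2=k$.

{\rm 2)} If no $t_i$ vanishes, then $S_t$ is obtained by $m$ blowing-ups from the diagonal Hopf surface $S(\lambda,-\lambda)$, where $\lambda^2=\prod_i(-t_i/4)$. This surface has an elliptic fibration which is smooth apart from two double fibers. The centers, possibly infinitely near, lie on one smooth fiber, whose proper transform is $C_t$.
\end{Proposition}

\noindent{\bf Example}. For $m=1$ the fiber $S_t$ is built from the map
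\[ F_t(x,y)=\bigl(y/2,\ (y/2-t)\,x/2\bigr). \]
For $t=0$ this is a monomial map, and it defines the half Inoue surface. For $t\neq 0$ it is invertible at the origin, with eigenvalues $\pm\sqrt{-t/4}$. In linearizing coordinates $(\xi,\eta)$ the function $\xi^2/\eta^2$ is invariant, and it gives the elliptic fibration.

\vspace{3mm}
{\em Remark 1.1}. The proof in \cite{fp} takes the smoothness of $T$, and the persistence of an anti-canonical curve on the double covering, from \cite[\S 3]{fp0}. It then identifies the fibers through Nakamura's classification results \cite{na}, Kodaira's theory of Hopf surfaces and the canonical bundle formula. These steps are replaced here by the explicit formulae (\ref{chart})--(\ref{key}). Apart from textbook theorems we quote only Lemma \ref{dl}, which describes the surfaces and involves no deformation.

Deforming such a surface by moving its blown-up points is an idea of Kato \cite{ka}, developed by Dloussky \cite{dl84,dl14}. It is also familiar, for rational surfaces with an anti-canonical cycle, that moving a blown-up point away from a corner smooths a node (cf.\ \cite{en}). What we add is a choice of gluing maps which preserves the two axes for all values of the parameters. With this choice both the versality of the family and the ellipticity of its general fiber can be read off from the formulae.

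\section{Preliminaries}

A half Inoue surface $S$ is of class VII, so that $\chi(O_S)=0$. It carries exactly one non-trivial line bundle $L$ with trivial square, and its {\em twisted anti-canonical curve} $C$ is the only member of $|-(K_S+L)|$ (cf.\ \cite{in,na}). For $0<|\alpha|,|\beta|<1$ the {\em diagonal Hopf surface} $S(\alpha,\beta)$ is the quotient of $\C^2-0$ by $(\xi,\eta)\mapsto(\alpha\xi,\beta\eta)$.

We write $z=(x,y)$ for a point of $\C^2$, and denote composition of maps by juxtaposition. For a matrix $M=(m_{jk})$ of non-negative integers we put $z^M=(x^{m_{11}}y^{m_{12}},x^{m_{21}}y^{m_{22}})$ and call $M$ the {\em exponent} of this map. Exponents multiply under composition. We shall use the two maps
\[ f(x,y)=(x,xy),\qquad \tau(x,y)=(y,x). \]

We recall Kato's construction \cite{ka}. Let $B\subset\C^2$ be an open ball centered at the origin. For each $i\in\Z/m\Z$ let $\pi_i:P_i\ra\C^2$ be the blowing-up of a point not on $\partial B$, and let $\sigma_i$ be an open embedding of a neighborhood of $\bar B$ into $\pi_i^{-1}(B)$. The piece
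\[ W_i=\pi_i^{-1}(\bar B)-\sigma_i(B) \]
is compact and connected, and is bounded by an outer sphere $\pi_i^{-1}(\partial B)$ and an inner sphere $\sigma_i(\partial B)$. Glue the outer sphere of $W_{i+1}$ to the inner sphere of $W_i$ by $\sigma_i\pi_{i+1}$, which is biholomorphic near the former. The result is a compact complex surface $X=W_1\cup\cdots\cup W_m$. Put
\[ f_i=\pi_i\sigma_i,\qquad F=f_1f_2\cdots f_m . \]
We call the data {\em centered} if each $f_i$ fixes the origin and each blown-up point lying in $B$ is the origin. Then $X$ is called the {\em Kato surface of the germ} $F$. (Inserting each $\pi_{i+1}^{-1}(B)$, $1\leq i<m$, into the hole of $W_i$ gives the usual description by one ball blown up at infinitely near points.)

We quote the following from Dloussky; see \cite[Part I]{dl84} for 1) and \cite{dl88} for 2).

\begin{Lemma}\label{dl}
{\rm 1)} For centered data, $X$ is determined up to isomorphism by the conjugacy class of the germ of $F$ at the origin. If no blown-up point lies in $B$, then $X$ is the orbit space $(B-0)/F$.

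{\rm 2)} The half Inoue surfaces with $b_2=k$ are precisely the Kato surfaces of the germs
\begin{equation}\label{word}
 f\tau^{e_1}f\tau^{e_2}\cdots f\tau^{e_k},\qquad e_i\in\{0,1\},\quad e_1+\cdots+e_k \mbox{ odd}.
\end{equation}
\end{Lemma}

The word (\ref{word}) is usually written as a product of an odd number of maps $f^n\tau:(x,y)\mapsto(y,xy^n)$, $n\geq1$. This form is reached by a cyclic permutation, which only renumbers the pieces $W_i$.

We need two normal forms. The first is a case of Poincar\'e's theorem \cite[\S 25]{ar}: a germ of $(\C^2,0)$ whose eigenvalues satisfy $0<|\lambda_1|=|\lambda_2|<1$ is conjugate to its linear part. The second is a case of Favre's classification \cite{fa}, and we include its proof. Products and exponentials of vectors are taken componentwise.

\begin{Lemma}\label{nf}
Let $F(z)=e^{u(z)}z^M$, where $u$ is a holomorphic germ at $0$ with values in $\C^2$ and $\det M=-1$. Suppose that $dF(0)^2=0$. Then $\pm1$ are not eigenvalues of $M$, and $F$ is conjugate to $z\mapsto z^M$.
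\end{Lemma}

{\em Proof}. If one of $\pm1$ were an eigenvalue, both would be. Then $M^2=I$, and $dF(0)^2$ would be invertible. This proves the first assertion.

The coordinate change $\varphi(z)=e^{\psi(z)}z$ satisfies $\varphi(F(z))=\varphi(z)^M$ as soon as $M\psi-\psi\circ F=u$. A solution of this equation is
\[ \psi=(M-I)^{-1}u(0)+\sum_{n\geq0}M^{-n-1}\bigl(u\circ F^n-u(0)\bigr). \]
Indeed, choose $\varepsilon\in(0,1)$ with $\varepsilon\|M^{-1}\|<1$. As $dF(0)^2=0$, we have $\|F^2(z)\|\leq\varepsilon^2\|z\|$ on a small ball. There $F^n=O(\varepsilon^n)$, so the series converges uniformly. \hfill$\square$

\section{Proof of main results}

We first construct the family. Represent $S$ by a word (\ref{word}) with $k=m$. Let $B$ be the unit ball and $\Delta=\{t\in\C^m;\ |t_i|<1/2 \mbox{ for all } i\}$. For $t\in\Delta$ let $\pi_i:P_i\ra\C^2$ be the blowing-up of the point $(t_i,0)$, with exceptional curve $E_i$. The surface $P_i$ is covered by two charts $(x,w)$ and $(v,y)$, in which
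\begin{equation}\label{chart}
 \pi_i(x,w)=(x,(x-t_i)w),\qquad \pi_i(v,y)=(t_i+vy,y).
\end{equation}
Let $\sigma_i$ be the linear map $\frac12\tau^{e_i}$ from $\C^2$ onto the first chart. Since $|x-t_i|\leq1$ on $\sigma_i(\bar B)$, the map $f_i=\pi_i\sigma_i$ satisfies
\begin{equation}\label{contr}
 \|f_i(z)\|\leq\|z\|/2,\qquad z\in\bar B.
\end{equation}
Thus Kato's construction applies, and gives a surface $X_t$ and a map $F_t=f_1\cdots f_m$. The charts and the gluing maps depend holomorphically on $t$, so the $X_t$ form a smooth proper family over $\Delta$.

Let $D=\{xy=0\}$. By (\ref{chart}), the divisor $\pi_i^*D-E_i$ has in the two charts the equations
\begin{equation}\label{node}
 xw=0,\qquad vy+t_i=0.
\end{equation}
It equals $\pi_i^*D$ near the outer sphere, and its pull-back by $\sigma_i$ is $D$. Hence these divisors glue to a curve $Y_t\subset X_t$, and the $Y_t$ form a flat family. The origin of the first chart is removed from $W_i$. The origin $p_i$ of the second chart does not belong to the first, and so lies in the interior of $W_i$. The singular points of $Y_0$ are therefore the $m$ nodes $p_1,\ldots,p_m$.

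Finally, $df_i(0)=\frac12\,{\rm diag}(1,-t_i)\,\tau^{e_i}$. Since $\sum e_i$ is odd, the product $dF_t(0)$ of these matrices is anti-diagonal. Consequently
\begin{equation}\label{key}
 {\rm tr}\,dF_t(0)=0,\qquad dF_t(0)^2=\prod_{i=1}^m(-t_i/4)\cdot I .
\end{equation}

For $t\neq0$ the data are not centered. We remedy this by shrinking the ball (compare \cite[Part I, Lemme 2.7]{dl84}).

\begin{Lemma}\label{shrink}
If exactly $k\geq0$ of the $t_i$ vanish, then $X_t$ is obtained by $m-k$ blowing-ups from the Kato surface $\bar X_t$ of the germ $F_t$. The centers lie on the image $\bar Y_t$ of $Y_t$, and $Y_t$ is the proper transform of $\bar Y_t$.
\end{Lemma}

{\em Proof}. Let $0<r\leq1$ be different from all the $|t_i|$. By (\ref{contr}) we can carry out the construction with the ball $B_r$ of radius $r$ and the same $\pi_i,\sigma_i$. We get pieces $W_i(r)$, a surface $X(r)$ and a curve $Y(r)$.

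Take two such radii with $r/2<s<r$. Then $\sigma_i(\bar B_r)\subset\pi_i^{-1}(B_s)$ by (\ref{contr}). With $R=\bar B_r-B_s$ and $V_i=\pi_i^{-1}(\bar B_s)-\sigma_i(B_r)$ we have
\[ W_i(r)=\pi_i^{-1}(R)\cup V_i,\qquad W_i(s)=V_i\cup\sigma_i(R). \]
So in both surfaces $V_i$ is joined to $V_{i+1}$ by a neck, which is $\pi_{i+1}^{-1}(R)$ in $X(r)$ and $\sigma_i(R)$ in $X(s)$. Take the identity on each $V_i$ and $\sigma_i\pi_{i+1}$ on the necks. By the definition of the gluing, these maps fit together to a holomorphic map $X(r)\ra X(s)$. It is the blowing-up of the points $\sigma_i(t_{i+1},0)$ for which $s<|t_{i+1}|<r$. These are smooth points of $Y(s)$, and $Y(r)$ is its proper transform by the definition of the curves.

Finitely many such steps lead from $r=1$ to a radius smaller than every non-zero $|t_i|$. For this radius the data are centered. \hfill$\square$

\begin{Lemma}\label{fib}
We have $X_0\cong S$, and the assertions of Proposition \ref{prec} hold for the pairs $(X_t,Y_t)$, $t\in\Delta$.
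\end{Lemma}

{\em Proof}. By Lemma \ref{shrink} we need only identify $\bar X_t$ and, in case 2), $\bar Y_t$.

1) Suppose that exactly $k\geq1$ of the $t_i$ vanish. Up to unit factors in its two components, the germ $f_i$ is $f\tau^{e_i}$ if $t_i=0$ and $\tau^{e_i}$ if $t_i\neq0$. Hence $F_t=e^uz^M$, where $z^M$ is the word of $S$ with the $i$-th letter $f$ deleted whenever $t_i\neq0$. We have $\det M=-1$, and $dF_t(0)^2=0$ by (\ref{key}). By Lemma \ref{nf}, $F_t$ is conjugate to $z^M$. After cancelling $\tau^2$, and conjugating by $\tau$ if necessary, this word has the form (\ref{word}). So $\bar X_t$ is a half Inoue surface with $b_2=k$, by Lemma \ref{dl}. For $t=0$ no letter is deleted, and we get $X_0\cong S$.

2) Suppose that no $t_i$ vanishes. By (\ref{key}) the eigenvalues of $dF_t(0)$ are $\pm\lambda$, with $\lambda^2=\prod(-t_i/4)$ and $0<|\lambda|<1$. By Poincar\'e's theorem $F_t(\xi,\eta)=(\lambda\xi,-\lambda\eta)$ in suitable local coordinates, so the orbit space $\bar X_t$ is $S(\lambda,-\lambda)$. The invariant map $(\xi,\eta)\mapsto[\xi^2:\eta^2]$ induces $\bar X_t\ra\PP^1$. The images of $\xi=0$ and $\eta=0$ are double fibers. Every other fiber is the image of a pair of lines $\xi=\pm c\eta$ interchanged by $F_t$, and is a smooth elliptic curve $\C^*/\langle\lambda^2\rangle$.

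The curve $\bar Y_t$ is the image of the germ of $D$ in the orbit space, and $F_t$ interchanges the two branches of $D$. Each branch is thus a smooth germ invariant under the homothety $F_t^2$, and hence is a line in the coordinates $(\xi,\eta)$. So $D$ is a pair $\xi=\pm c\eta$ with $c\neq0,\infty$, and $\bar Y_t$ is a smooth fiber. \hfill$\square$

\vspace{3mm}
It remains to see that we have constructed the Kuranishi family. We identify $X_0$ with $S$. The vanishing in the next lemma is known \cite[\S 3]{fp0}. We derive it directly from a splitting of the logarithmic tangent bundle, which corresponds to the two twisted vector fields of \cite{otz}.

\begin{Lemma}\label{van}
We have $Y_0=C$ and $H^1(S,\Theta_S(-\log C))=0$.
\end{Lemma}

{\em Proof}. Throughout $t=0$ and $F=F_0$. For $a\in\C^*$ let $L_a$ be the flat line bundle whose sections are families of holomorphic functions $s_i$ on $W_i$ such that, along the glued spheres, $s_{i+1}=s_i$ for $1\leq i<m$ and $s_1=as_m$. We claim that
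\begin{equation}\label{h0}
 H^0(S,L_a)=0\qquad\mbox{for } a\neq1 .
\end{equation}
Apply Hartogs' theorem to the outer sphere. Since $W_i$ is connected, we get $s_i=u_i\circ\pi_i$ with $u_i$ holomorphic on $\bar B$. The gluing conditions give $u_{i+1}=u_i\circ f_i$ for $1\leq i<m$, and $u_1=a\,u_1\circ F$. Thus $u_1(0)=0$ and $u_1=a^2u_1\circ F^2$. By (\ref{key}), composition with $F^2$ at least doubles the order of vanishing at $0$. Hence $u_1=0$, and (\ref{h0}) follows.

By (\ref{chart}) and (\ref{node}), the forms $\pi_i^*(dx/x)$ and $\pi_i^*(dy/y)$ are a basis of $\Omega^1_S(\log Y_0)$ on $W_i$. The bases on $W_i$ and $W_{i+1}$ differ by a constant matrix, namely the exponent of $f\tau^{e_i}$. So this bundle is flat, and its monodromy is the exponent $M$ of the word of $S$. The eigenvalues $\alpha,\beta$ of $M$ are real with $\alpha\beta=-1$, and they differ from $\pm1$ by Lemma \ref{nf}. Diagonalizing $M$, we obtain
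\[ \Omega^1_S(\log Y_0)=L_\alpha\oplus L_\beta,\qquad K_S+Y_0=L_{-1}. \]
The bundle $L_{-1}$ has trivial square and is non-trivial by (\ref{h0}). Therefore $Y_0=C$.

Now let $a\neq\pm1$. Then $h^0(L_a)=0$, and by Serre duality
\[ h^2(L_a)=h^0(L_{-1/a}-C)\leq h^0(L_{-1/a})=0 . \]
By Riemann--Roch $\chi(L_a)=\chi(O_S)=0$, so $h^1(L_a)=0$. Since $\Theta_S(-\log C)=L_{1/\alpha}\oplus L_{1/\beta}$, the lemma is proved. \hfill$\square$

\vspace{3mm}
{\em Proof of Theorem \ref{main} and Proposition \ref{prec}}.
The Zariski tangent space $T_oT$ is the space of first order deformations of $(S,C)$. In such a deformation the curve is given near $p_i$ by an equation $vy+\varepsilon b_i(v,y)=0$, where $\varepsilon^2=0$. A change of the local trivialization or of the equation alters $b_i$ by an arbitrary element of the ideal $(v,y)$. Hence the values $b_i(p_i)$ define a linear map $\nu:T_oT\ra\C^m$, and its kernel consists of the deformations of the pair which are trivial near each node. Away from the nodes every deformation of the pair is locally trivial. So the kernel is $H^1(S,\Theta_S(-\log C))$, and $\nu$ is injective by Lemma \ref{van}.

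Let $\kappa:(\Delta,0)\ra(T,o)$ be a map inducing the family $(X_t,Y_t)$. The second equation of (\ref{node}) says that $\nu\circ d\kappa$ is the identity. Hence $\dim T_oT=m$ and $d\kappa$ is bijective. Embed $(T,o)$ in $(\C^m,0)$. Then $\kappa$ becomes a local biholomorphism of $\C^m$ which factors through $T$. It follows that $(T,o)=(\C^m,0)$ and that $\kappa$ is an isomorphism. Thus $(X_t,Y_t)$ is the Kuranishi family, and Lemma \ref{fib} gives the theorem and the proposition. \hfill$\square$

\end{document}
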